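\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}

\title{Can Three Transverse Gluons Reproduce the Lattice Spectrum?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constituent gluons with two polarizations describe the $C=+$ lattice glueballs well, and it was conjectured that they would also describe the $C=-$ ones. I prove that three transverse gluons bound by Cornell pair potentials always form parity doublets. For every spin and every excitation, the mass ratio in a doublet is at most $\sqrt{7/6}$ for a linear potential and at most $1.246$ for $\alpha_s\le0.45$. The lattice ratio $M(1^{--})/M(1^{+-})=1.37(2)$ violates the bound, so the conjecture fails for these Hamiltonians. I also diagonalize exactly the sum of the squared orbital momenta of the three pairs. Its two lowest levels are vector doublets, and scalars appear in the fifth. The forces that can split the doublets obey a simple helicity selection rule.
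\end{abstract}

\section{Introduction}

A massive vector particle has three polarizations and a massless one has two. Since the gluon acquires a dynamical mass, either choice is conceivable for the constituents of a glueball. Mathieu~\cite{Mathieu} compared both with the spectrum of quarkless lattice QCD and concluded in favor of two. Two transverse gluons give the observed $C=+$ states and no others~\cite{Barnes,SSJC,MBS}, whereas three spin-1 gluons fail for $C=-$~\cite{MSS}. The comparison lacked one case, that of three transverse gluons. Ref.~\cite{Mathieu} conjectured that it would reproduce the $C=-$ lattice spectrum.

Chevalier and Mathieu~\cite{CM} have since built symmetric three-gluon helicity states and evaluated their masses. Each lattice state has a counterpart in their spectrum, but there are additional low-lying states. Their recent review~\cite{review} lists these as not understood. A calculation with trial states cannot tell whether such a discrepancy would survive better wave functions or other parameters.

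I address this question with inequalities that hold for the exact spectrum. It was noticed in ref.~\cite{BBMS} that the lowest three-gluon helicity states exist with both parities, and one parity was assumed to be the lighter. I show that a Cornell potential can separate the two only by a limited amount, smaller than the lattice requires. To my knowledge no such bound was known.

In section 2, I define the model and the operator that relates the two parities. Section 3 contains the two-gluon inequalities. The three-gluon mass inequality is proved in section 4. In section 5, I compare it with the lattice and classify the low three-gluon states. Section 6 gives the conclusions.

\section{Helicity and Duality}

Consider three gluons with total momentum zero and helicities $\lambda_i=\pm1$. For $C=-$ the color function is $d_{abc}$, so the rest of the wave function is totally symmetric. Each pair is a color octet, and the Cornell Hamiltonian is
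\begin{equation}\label{H}
H=W+\sum_{i<j}\left(aX_{ij}-bY_{ij}\right),\qquad W=\sum_i|\bm p_i|,\qquad a>0,\qquad b=\tfrac32\alpha_s .
\end{equation}
Here $X$ and $Y$ are the operators $r$ and $1/r$ taken between transverse two-gluon states.

The pair potentials act in the rest frame of the pair, as is natural for Wick's three-body states~\cite{Wick,CM}. For the pair $(12)$, let $\bm p$ be the momentum of gluon 1 in that frame and let $\bm k=\bm p_3$. Absorbing the Jacobian in the wave function, the space of states is the tensor product of a two-gluon space in $\bm p$ and a one-gluon space in $\bm k$. The operators $X_{12}$ and $Y_{12}$ act on the first factor, and
\begin{equation}\label{W}
W=k+\sqrt{k^2+4p^2}.
\end{equation}
Helicities are Lorentz invariant and are the same in both frames. Potentials defined in the glueball frame are treated in section~\ref{sec:frame}.

Inequalities between operators mean inequalities between expectation values, on states with finite $\langle W\rangle$ and $\langle X_{ij}\rangle$. I denote by $M_n(J^P)$ the $n$th level of $H$ with quantum numbers $J^{P-}$, as defined by the min-max principle.

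The argument rests on the product of the three helicities,
\begin{equation}
\D=\lambda_1\lambda_2\lambda_3=i\,e^{i\pi\Lambda/2},\qquad \Lambda=\lambda_1+\lambda_2+\lambda_3 .
\end{equation}
Since $\Lambda$ generates electric-magnetic duality~\cite{Calkin}, $\D$ is, up to a phase, the rotation of $\bm E$ into $\bm B$. It is unitary and $\D^2=1$. It commutes with rotations, permutations and $W$. Parity reverses each helicity, so it anticommutes with $\D$. Hence $\D$ maps the $J^{+-}$ states one-to-one onto the $J^{--}$ states.

This requires an odd number of gluons. It also requires two polarizations, since a longitudinal gluon would be annihilated by $\D$.

The potential does not commute with $\D$. On a pair operator, however, $\D$ acts as $v\to\eta v\eta$ with $\eta=\lambda_1\lambda_2$. Bounding the breaking is therefore a two-gluon problem.

\section{Two Transverse Gluons}

\subsection{Partial Waves}

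The symmetric two-gluon states form four families~\cite{JW,MBS}. The helicity singlets $S_+$ and $S_-$ have $\eta=1$, even $J$, and parity $+$ and $-$. The doublets $D_+$ and $D_-$ have $\eta=-1$, positive parity, and respectively even $J\ge2$ and odd $J\ge3$. A central potential can thus change $\eta$ only by mixing $S_+$ with $D_+$ at even $J\ge2$.

Both states then contain the orbital momenta $\ell=J,J\pm2$. In the Jacob--Wick decomposition, their amplitudes on $|{}^5\ell_J\rangle$ are $\langle J\,0\,2\,0|\ell\,0\rangle/\sqrt3$ and $\sqrt2\,\langle J\,2\,2\,{-2}|\ell\,0\rangle$. These give the $\ell=J\pm2$ terms, and completeness gives the $\ell=J$ term. If $v_\ell$ is the radial operator of the potential in the wave $\ell$, its matrix in the basis $(S_+,D_+)$ is
\begin{equation}\label{block}
\begin{split}
v={}&v_J\begin{pmatrix}1&0\\0&1\end{pmatrix}
+\frac{v_{J-2}-v_J}{2(2J-1)(2J+1)}\begin{pmatrix}J(J-1)&\rho\\ \rho&(J+1)(J+2)\end{pmatrix}\\
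&+\frac{v_{J+2}-v_J}{2(2J+1)(2J+3)}\begin{pmatrix}(J+1)(J+2)&\rho\\ \rho&J(J-1)\end{pmatrix},
\end{split}
\end{equation}
where $\rho^2=N(N-2)$ and $N=J(J+1)$. In every channel, mixed or not, the diagonal entries are convex combinations of the $v_\ell$.

Powers of $r$ are diagonalized by the Mellin transform~\cite{Herbst,Yafaev}. On reduced radial functions in $L^2(dp)$, let $\tau$ be the generator of dilatations, with eigenfunctions $p^{-1/2+i\tau}$. Then
\begin{equation}\label{mellin}
\Big(\frac1r\Big)_\ell=p^{1/2}\mu_\ell\,p^{1/2},\qquad
r_\ell=p^{-1/2}\mu_\ell^{-1}p^{-1/2},\qquad
\mu_\ell(\tau)=\frac12\left|\frac{\Gamma\big(\frac{\ell+1+i\tau}2\big)}{\Gamma\big(\frac{\ell+2+i\tau}2\big)}\right|^2 .
\end{equation}
With $t=\tau^2$ and $q_k=k^2+t$, the recursion of the gamma function gives
\begin{equation}\label{rec}
\mu_0=\frac{\tanh(\pi\tau/2)}{\tau},\qquad
\mu_\ell\,\mu_{\ell+1}=\frac1{q_{\ell+1}},\qquad
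\frac{\mu_{\ell+2}}{\mu_\ell}=\frac{q_{\ell+1}}{q_{\ell+2}}<1 .
\end{equation}
The inequality $\mu_1\le\mu_0$ is equivalent to $\sinh^2(\pi\tau/2)\ge\tau^2$, which holds. So $\mu_\ell\le\mu_0$ for all $\ell$.

The outer powers of $p$ in Eq.~\eqref{mellin} do not depend on $\ell$. It is therefore enough to compare $2\times2$ matrices at fixed $\tau$. For $x,y>0$ and $\epsilon<1$,
\begin{equation}\label{two}
A=\begin{pmatrix}x&z\\z&y\end{pmatrix},\quad |z|\le\epsilon\sqrt{xy}
\qquad\Longrightarrow\qquad
0\le\eta A\eta\le\frac{1+\epsilon}{1-\epsilon}\,A .
\end{equation}
Indeed, $\eta$ only reverses the sign of $z$, so both $A$ and $\eta A\eta$ lie between $(1-\epsilon)\,\mathrm{diag}(x,y)$ and $(1+\epsilon)\,\mathrm{diag}(x,y)$.

\subsection{Linear Potential}

Insert $v_\ell=1/\mu_\ell$ in Eq.~\eqref{block}. By Eq.~\eqref{rec},
\[
v_{J-2}-v_J=-\frac{2J-1}{q_J}\,v_J,\qquad v_{J+2}-v_J=\frac{2J+3}{q_{J+1}}\,v_J .
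\]
Using $q_Jq_{J+1}=N^2+(2N+1)t+t^2$, the matrix of $X$ becomes
\begin{equation}
\frac1{2\mu_Jq_Jq_{J+1}}
\begin{pmatrix}N(2N+1)+4(N+1)t+2t^2&-\rho\\-\rho&(N-2)(2N+1)+4Nt+2t^2\end{pmatrix}.
\end{equation}
The ratio $|z|/\sqrt{xy}$ is largest at $t=0$, where it equals $1/(2N+1)\le1/13$. Eq.~\eqref{two} then gives
\begin{equation}\label{lin}
\eta X\eta\le\tfrac76\,X .
\end{equation}
The constant is optimal. It is approached by $J=2$ states concentrated near $\tau=0$.

\subsection{Coulomb Potential}

The Coulomb term is attractive and must be combined with a positive operator. Let $G=p^{1/2}\mu_0\,p^{1/2}$ be the $S$-wave Coulomb operator, made to act on the radial function in every channel. It commutes with $\eta$. I claim that, for $0\le g\le1$,
\begin{equation}\label{coul}
0\le\eta\,(G-gY)\,\eta\le c\,(G-gY),
\end{equation}
where
\begin{equation}\label{eps}
c=\frac{1+\epsilon}{1-\epsilon},\qquad
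\epsilon=\frac{3\sqrt6\,g}{\sqrt{(64-18g)(64-35g)}} .
\end{equation}
In the unmixed channels this follows from $\mu_\ell\le\mu_0$.

For $J=2$, Eqs.~\eqref{block} and~\eqref{rec} give for $G-gY$ the matrix
\begin{equation}
\frac{\mu_0}{q_2q_4}\left[(t^2+20t+64)\begin{pmatrix}1&0\\0&1\end{pmatrix}
-g\begin{pmatrix}t^2+16t+18&3\sqrt6\\3\sqrt6&t^2+18t+35\end{pmatrix}\right].
\end{equation}
The diagonal entries of the bracket increase with $t$, and the off-diagonal one is constant. So $|z|/\sqrt{xy}$ is largest at $t=0$, where it equals $\epsilon$.

For even $J\ge4$, the diagonal entries of $Y$ are at most $\mu_2=\mu_0q_1/q_2$. Those of $G-gY$ are therefore at least $(4-g)\mu_0/q_2$. The off-diagonal entry of $Y$ is
\[
\frac{\rho\,\mu_J}{2(2J+1)}\left(\frac1{q_{J-1}}-\frac1{q_{J+2}}\right)=\frac{3\rho\,\mu_{J-2}}{2q_Jq_{J+2}} .
\]
The inequality of arithmetic and geometric means, applied to each factor, gives
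\[
q_Jq_{J+2}=\big[q_1+J^2-1\big]\big[q_1+(J+1)(J+3)\big]\ge4q_1\rho .
\]
With $\mu_{J-2}\le\mu_2$, the off-diagonal entry of $Y$ is at most $3\mu_0/(8q_2)$. Hence
\[
\frac{|z|}{\sqrt{xy}}\le\frac{6g}{64-16g}\le\epsilon ,
\]
and Eq.~\eqref{two} completes the proof of Eq.~\eqref{coul}.

\section{Three Transverse Gluons}

\subsection{Kinetic Energy}

The operator $G$ is supplied by the kinetic energy, which I share among the pairs in the manner of Hall and Post~\cite{HP}. The inequality needed is
\begin{equation}\label{kin}
W\ge\tfrac56\sum_{i<j}G_{ij}.
\end{equation}
Summed over the three pairs, $k$ gives $W$ and $\sqrt{k^2+4p^2}$ gives $2W$. With $\kappa=k/2$, we thus have the identity
\[
W=\sum_{\rm pairs}\tfrac53\left(\sqrt{p^2+\kappa^2}-\tfrac45\kappa\right).
\]
Since $G$ acts at fixed $\kappa$ and scales as $p$, it suffices to show that $G/2\le\sqrt{p^2+1}-4/5$.

I use the local energy method, applied to this operator in ref.~\cite{Raynal}. The kernel of $G$ is $\pi^{-1}\ln|(p+p')/(p-p')|$, which is positive. By Schur's test, $G$ is bounded by the multiplication operator $(G\phi)/\phi$ for any positive function $\phi$. Set $x=\sqrt{p^2+1/4}$ and $\cos\theta=1/(2x)$, and take
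\begin{align*}
\phi(p)&=\int_0^\infty r^{1/2}e^{-r/2}\sin pr\,dr=\tfrac12\sqrt\pi\,x^{-3/2}\sin\tfrac32\theta>0,\\
(G\phi)(p)&=\int_0^\infty r^{-1/2}e^{-r/2}\sin pr\,dr=\sqrt\pi\,x^{-1/2}\sin\tfrac12\theta .
\end{align*}
This gives $G/2\le x/(1+2\cos\theta)=x^2/(x+1)$. It remains to check that $\sqrt{x^2+3/4}\ge x^2/(x+1)+4/5$. After squaring, this reads
\[
x\,(40x^2-49x+22)+11\ge0 .
\]
The quadratic has a negative discriminant, so Eq.~\eqref{kin} holds.

\subsection{Parity Doublets}

Take $g=6b/5=9\alpha_s/5\le1$ and write $H=K+V$, with
\begin{equation}
K=\Big(W-\tfrac56\sum_{i<j}G_{ij}\Big)+\tfrac56\sum_{i<j}\left(G_{ij}-gY_{ij}\right),\qquad V=a\sum_{i<j}X_{ij}.
\end{equation}
The first term of $K$ is non-negative and commutes with $\D$. Eqs.~\eqref{lin} and~\eqref{coul} therefore give
\begin{equation}\label{DHD}
\D H\D\le cK+\tfrac76V .
\end{equation}
A dilatation of all momenta by a factor $s$ is unitary and preserves $J^P$. It sends $K$ to $sK$ and $V$ to $V/s$. For $s=\sqrt{7/(6c)}$, it turns the right-hand side of Eq.~\eqref{DHD} into $\sqrt{7c/6}\;H$. The levels of $\D H\D$ with parity $P$ are those of $H$ with parity $-P$. The min-max principle now gives the main result.

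\medskip
\noindent\textbf{Theorem.} \emph{For $a>0$ and $0\le\alpha_s\le5/9$, the levels of the Hamiltonian~\eqref{H} satisfy, for all $J$ and $n$,}
\begin{equation}\label{main}
\frac1R\le\frac{M_n(J^{-})}{M_n(J^{+})}\le R,\qquad
R=\sqrt{\frac76\,\frac{1+\epsilon}{1-\epsilon}},
\end{equation}
\emph{where $\epsilon$ is given by Eq.~\eqref{eps} with $g=9\alpha_s/5$.}
\medskip

The bound does not depend on the string tension and increases with $\alpha_s$. Rounded upward, its values are
\begin{center}
\begin{tabular}{c|cccccc}
$\alpha_s$&0&0.30&0.40&0.45&0.50&$5/9$\\\hline
$R$&1.081&1.171&1.218&1.246&1.280&1.325
\end{tabular}
\end{center}

\subsection{Other Interactions}

Add to $H$ a bounded term $U$ that has the symmetries of $H$ and commutes with $\D$. Suppose that, for some constant $u\ge0$, its dilated forms $U_s$ obey
\[
0\le U_s+u\le\max(s,1/s)\,(U+u).
\]
The dilatation used above has $R/s=c\ge1$ and $Rs=7/6$, so $\max(s,1/s)\le R$. The same proof then gives
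\begin{equation}\label{mainU}
M_n(J^{\mp})+u\le R\,\big[M_n(J^{\pm})+u\big].
\end{equation}
The following terms qualify, and so do their sums, with the values of $u$ added.
\begin{itemize}
\item A gluon mass in the kinetic energy, $U=\sum_if(|\bm p_i|)$ with $f(p)=\sqrt{p^2+m^2}-p$. Since $f$ decreases and $pf$ increases, $u=0$. The bound~\eqref{main} is unchanged for any $m$.
\item A constant $V_0$, with $u=\max(0,-V_0)$.
\item An instanton term of the type used in ref.~\cite{MBS}, equal to $-I$ for a $0^+$ pair and $+I$ for a $0^-$ pair. Both states have $\eta=1$, so this term commutes with $\D$. It is dilatation invariant, and I show in section~\ref{sec:states} that $u=2|I|$ suffices.
\end{itemize}

One may also replace the Coulomb term by a complete one-gluon exchange. The on-shell tree amplitude for $gg\to gg$ conserves total helicity~\cite{PT}. Any kernel that keeps this rule commutes with $\D$. If it also scales as a momentum, then $c=1$ in Eq.~\eqref{DHD}, and $R=\sqrt{7/6}$ at any coupling for which $H$ is positive.

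\subsection{Potentials in the Glueball Frame}\label{sec:frame}

The doublets are not an artifact of the pair frame. Let $X_{ij}$ now be $|\bm r_i-\bm r_j|$ in the glueball frame, taken between transverse states. For $b=0$, with or without a helicity-conserving exchange as above, Eqs.~\eqref{main} and~\eqref{mainU} hold with
\begin{equation}\label{pi}
R=\pi^2/8<1.234 .
\end{equation}

To see this, consider first one transverse gluon in the potential $r$. For each $j\ge1$, the magnetic multipole has $\ell=j$. The electric one has $\ell=j-1$ and $j+1$, with weights $(j+1)/(2j+1)$ and $j/(2j+1)$. The helicity operator exchanges the two multipoles, and $r$ does not mix them. By Eq.~\eqref{rec}, their Mellin symbols are $1/\mu_j$ and $[j(j+1)+t]\mu_j$. The ratio $f_j$ of the first to the second obeys
\[
f_jf_{j+1}=h_{j+1},\qquad h_k=\left(1-k^2/q_k^2\right)^{-1}.
\]
By Stirling's formula $f_j\to1$ as $j\to\infty$, so $\ln f_j=\ln h_{j+1}-\ln h_{j+2}+\cdots$. The positive sequence $\ln h_k$ is unimodal in $k$. Its alternating sum is thus bounded in modulus by its largest term. There are three cases.
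\begin{itemize}
\item For $j\ge2$ we have $k/q_k\le1/3$, so $f_j^{\pm1}\le9/8$.
\item For $j=1$ and $t\ge4/5$ we have $k/q_k\le5/12$, so $f_1^{\pm1}\le144/119$.
\item For $j=1$ and $t\le4/5$ we have $f_1=h_2/f_2\ge8/9$. Moreover, $\coth^2y\ge y^{-2}+2/3$ gives
\[
f_1=\frac{(1+t)^2\mu_0^2}{2+t}\le\frac{\pi^2}{4}\,\frac{(1+t)^2}{(2+t)(1+\pi^2t/6)}\le\frac{\pi^2}8 .
\]
The last step holds for $t\le(2\pi^2-18)/(12-\pi^2)\simeq0.816$.
\end{itemize}
In all cases $f_j^{\pm1}\le\pi^2/8$, that is, $\lambda\,r\,\lambda\le(\pi^2/8)\,r$ on transverse states.

Helicity commutes with translations, so the origin of $r$ is arbitrary. Apply the inequality to gluon 1 at fixed $\bm r_2$, and then to gluon 2 at fixed $\bm r_1$. The operator $X_{12}$ conserves $\bm p_3=-\bm p_1-\bm p_2$ and commutes with $\lambda_3$. Hence $\D V\D\le(\pi^2/8)^2V$, and a dilatation by $s=\pi^2/8$ gives Eq.~\eqref{pi}. I have not obtained a useful bound for a projected Coulomb term of realistic strength in this frame.

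\section{Comparison with the Lattice Spectrum}

\subsection{The Vector Glueballs}

For $SU(3)$, Athenodorou and Teper~\cite{AT} find $M(1^{+-})=6.065(40)\sqrt\sigma$ and $M(1^{--})=8.31(10)\sqrt\sigma$, where $\sigma$ is the string tension. Treating the errors as independent,
\begin{equation}\label{lattice}
M(1^{--})/M(1^{+-})=1.370(19).
\end{equation}
This exceeds $R$ over the whole range of the theorem. Two-gluon models use $\alpha_s\simeq0.4$--$0.45$~\cite{SSJC,MBS}. For $\alpha_s\le0.45$ we have $R\le1.246$, and the excess is more than six standard deviations. The earlier ratios $1.31(2)$~\cite{MP} and $1.29(2)$~\cite{Chen} also exceed this value, by about three and two standard deviations.

If the string tension of the model is tuned to the lattice $1^{+-}$, the exact spectrum with $\alpha_s\le0.45$ contains a $1^{--}$ below $7.56(5)\sqrt\sigma$. The lattice has none there. Better wave functions cannot remove this state, and neither can a gluon mass.

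Eq.~\eqref{mainU} leaves room for a negative constant, but the ratio~\eqref{lattice} requires $u\ge3.1(5)\sqrt\sigma$. This is half the mass of the $1^{+-}$. An instanton term alone would need $2|I|$ of that size, about $1.3$~GeV for $\sigma=0.18$~GeV$^2$. The whole $0^{-+}$--$0^{++}$ splitting is about $0.85$~GeV~\cite{MP}.

\subsection{The Additional States}\label{sec:states}

Two-gluon states are usually ordered by their squared orbital momentum. For a pair of spin $j$ it is $L^2=j(j+1)+2\lambda_1\lambda_2$~\cite{MBS,BBMS}. Its symmetric three-gluon analogue is
\begin{equation}
\mathcal L^2=\sum_{i<k}\left[j_{ik}(j_{ik}+1)+2\lambda_i\lambda_k\right].
\end{equation}
The three pair spins do not commute, but $\mathcal L^2$ can be diagonalized exactly.

I use the description of massless phase space given by Henning and Melia~\cite{HM}. Write each four-momentum as $z_iz_i^\dagger$, with $z_i\in\mathbb C^2$. At rest, $\sum_iz_iz_i^\dagger=W\cdot\bm1$. At fixed $W$ the spinors thus form two orthonormal vectors of $\mathbb C^3$, and wave functions are functions on $U(3)/U(1)$. The group $U(3)$ acts on the gluon label, with generators $E_{ik}$ and $E_{ii}=2\lambda_i$. It contains the permutations. Rotations act on the spinor index.

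In the same way, the phase space of a pair is $U(2)$, on which the left and right Casimir operators coincide. The pair spin $j_{ik}$ is therefore the spin of the $SU(2)$ acting on the labels $i,k$:
\[
j_{ik}(j_{ik}+1)=\tfrac12(E_{ik}E_{ki}+E_{ki}E_{ik})+(\lambda_i-\lambda_k)^2 .
\]
Summing over pairs with $\lambda_i^2=1$, we find that $\mathcal L^2$ is half the Casimir operator of $U(3)$. In the representation of highest weight $[m_1,m_2,m_3]$,
\begin{equation}\label{casimir}
\mathcal L^2=\tfrac12\sum_{i,k}E_{ik}E_{ki}=\tfrac12\left(m_1^2+m_2^2+m_3^2\right)+m_1-m_3,\qquad m_1+m_2+m_3=2\Lambda .
\end{equation}

Parity exchanges $\Lambda$ and $-\Lambda$. Each symmetric multiplet with $\Lambda>0$ thus gives one multiplet of each parity, and we may take $\lambda_1=\lambda_2=1$. By the Peter--Weyl theorem and the branching rule from $U(3)$ to $U(2)$, there is one multiplet for each pair of integers $J$ and $j=j_{12}$ with
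\begin{equation}\label{GT}
m_1\ge\Lambda+J\ge m_2\ge\Lambda-J\ge m_3,\qquad
m_1\ge2+j\ge m_2\ge2-j\ge m_3 .
\end{equation}
The exchange of gluons 1 and 2 acts as $(-1)^j$. I now list all solutions with $\mathcal L^2\le20$.

For $\Lambda=1$, Bose symmetry only requires $j$ to be even, the state being then summed over the position of the negative helicity. Eq.~\eqref{GT} implies $m_3\le-2$. The candidates are $[2,2,-2]$, $[3,1,-2]$, $[4,0,-2]$, $[3,2,-3]$ and $[4,1,-3]$. The second has only $j=1$. Each of the others has exactly one even $j$.

For $\Lambda=3$, the state must be invariant under all permutations, and $m_3\le0$. The candidates are $[3,3,0]$, $[4,2,0]$, $[5,1,0]$ and $[4,3,-1]$. The first has only $j=1$. The last two have $j=1,2$ and $\mathcal L^2=18$. A symmetric state in them would have spin 2 in every pair and hence $\mathcal L^2=24$, so there is none. In $[4,2,0]$ we have $j=0,1,2$. A transposition has trace 1, so a symmetric state exists. It is unique, for otherwise the $j=0$ state would be symmetric and would have $\mathcal L^2=6$ instead of 14.

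\begin{table}[htb]
\centering
\begin{tabular}{ccccl}
\hline
$\mathcal L^2$&$[m_1,m_2,m_3]$&$|\Lambda|$&$j$&$J^{PC}$\\\hline
10&$[2,2,-2]$&1&0&$1^{\pm-}$\\
14&$[4,2,0]$&3&0, 2&$1^{\pm-}$\\
16&$[4,0,-2]$&1&2&$1^{\pm-},\ 2^{\pm-},\ 3^{\pm-}$\\
17&$[3,2,-3]$&1&0&$1^{\pm-},\ 2^{\pm-}$\\
20&$[4,1,-3]$&1&2&$0^{\pm-},\ 1^{\pm-},\ 2^{\pm-},\ 3^{\pm-}$\\\hline
\end{tabular}
\caption{All symmetric states of three transverse gluons with $\mathcal L^2\le20$. Each may be multiplied by a function of $W$. The spin $j$ is that of a pair with equal helicities.\label{tab}}
\end{table}

The result is shown in Table~\ref{tab}. Its first three rows correspond to dimension-six operators $d_{abc}F^aF^bF^c$, of the kind classified in ref.~\cite{JJR}. The table orders $\mathcal L^2$ exactly. Reading it as an ordering of masses is the usual heuristic, which I do not prove.

On that reading, four vector states precede the first spin 2 or 3, and two more accompany it. Together with the doubling~\eqref{main}, this offers an explanation of the surplus of states in ref.~\cite{CM}. The table also places the three-gluon scalars, which that work expects to be heavy. They first occur at $\mathcal L^2=20$.

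\section{Conclusion}

Three gluons with two polarizations form parity doublets, related by electric-magnetic duality. A central pair potential breaks this duality only through the mixing of $S_+$ and $D_+$ at even $J\ge2$, and I have bounded that mixing. The resulting inequality~\eqref{main} holds for every level of the Cornell Hamiltonian, with any string tension and any gluon mass. At the usual couplings it is violated by the lattice $1^{+-}$ and $1^{--}$. The conjecture of ref.~\cite{Mathieu} therefore fails for this Hamiltonian.

This is not evidence for a third polarization, and the two-gluon arguments against it are untouched. It does show that the $C=-$ spectrum cannot settle the question with Cornell forces alone.

The proof also shows what to add. Terms that conserve $\lambda_1\lambda_2\lambda_3$ do not split the doublets by themselves. These include a gluon mass, helicity-conserving gluon exchange and instanton forces in spinless pairs. Within the three-gluon sector, the splitting must come from forces that flip an odd number of helicities, such as a stronger pair transition $(++)\leftrightarrow(+-)$ or a three-body transition $(+++)\leftrightarrow(---)$. Mixing with other Fock sectors also lies outside the theorem. Which of these mechanisms is at work in QCD remains open.

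\end{document}
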